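\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\title{Existence of strong solutions to stochastic evolution inclusions under the optimal continuity condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\newcommand\titre[1]{{\bf(#1)}}
\newcommand\preuve[1]{\par\medskip\noindent{\bf #1.}\ }
\newcommand\fin{\hfill$\square$\medskip\par}
\newcommand\HH{\mathbb H}
\newcommand\UU{\mathbb U}
\newcommand\LL{\mathbb L}
\newcommand\VV{\mathbb V}
\newcommand\E{\mathbf E}
\newcommand\PP{\mathrm P}
\newcommand\cF{\mathcal F}
\newcommand\cI{\mathcal I}
\newcommand\cL{\mathcal L}
\newcommand\cX{\mathcal X}
\newcommand\Hausd{\mathop{\rm Hausd}\nolimits}
\newcommand\un{\mathbf 1}
\newcommand\eps{\epsilon}

\begin{document}
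\maketitle

\begin{abstract}
We show that the inclusion
$$dX_t\in AX_t\,dt+F(t,X_t)\,dt+G(t,X_t)\,dW_t$$
in a Hilbert space has a mild solution on the given stochastic basis if $A$ generates a $C_0$-semigroup and the Hausdorff moduli of continuity $\rho$ of $F$ and $\sigma$ of $G$ satisfy $\int_0^1 r\,(r\rho(r)+\sigma(r)^2)^{-1}dr=\infty$. The multifunctions may be random, and their values need only be closed. The condition is optimal in infinite dimension: whenever the integral converges, some equation with these moduli has no weak solution. We also obtain weak solutions, still without convexity, when $\rho$ and $\sigma$ only control a measure of noncompactness.
\end{abstract}

\section{Introduction}

Peano's theorem fails in infinite dimension. The examples of Dieudonn\'e \cite{Die}, Yorke \cite{Yor} and Godunov \cite{God} show that the Cauchy problem for $x'=f(x)$, with $f$ continuous, may have no solution. Two kinds of assumptions restore existence. The first one is
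\begin{equation}\label{osgood}
|f(x)-f(y)|\le\rho(|x-y|),\qquad \int_0^1\frac{dr}{\rho(r)}=\infty,
\end{equation}
and Shkarin \cite{Shk} proved that, in Hilbert space, the divergence of this integral cannot be dispensed with. The second one is
\begin{equation}\label{condensing}
\chi(f(B))\le\rho(\chi(B)),
\end{equation}
where $\chi$ is a measure of noncompactness. Both have been extended to differential inclusions, see \cite{KOZ,Tol}.

For a finite dimensional stochastic equation whose drift and diffusion have moduli of continuity $\rho$ and $\sigma$, the counterpart of \eqref{osgood} is the condition of Watanabe and Yamada \cite{WY},
\begin{equation}\label{WY}
\int_0^1\frac{r\,dr}{r\rho(r)+\sigma(r)^2}=\infty .
\end{equation}
Under a concavity assumption it gives pathwise uniqueness, which turns a weak solution into a strong one. Its sharpness for uniqueness is studied in \cite{WY,Swa}. Strong existence for non-Lipschitz equations was also obtained by direct approximation, see \cite{Tan} and, for semilinear equations in Hilbert space, \cite{BB}.

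No uniqueness is available for the inclusion
\begin{equation}\label{SDI}
dX_t\in AX_t\,dt+F(t,X_t)\,dt+G(t,X_t)\,dW_t,\qquad X_0=\xi .
\end{equation}
Da Prato and Frankowska \cite{DF} constructed strong solutions when $F$ and $G$ are closed valued and Lipschitz; see also \cite{Kis94,BoBo}. Jakubowski, Kamenski\u\i\ and Raynaud de Fitte \cite{JKR} replaced the Lipschitz condition by
\begin{equation}\label{JKR}
\Hausd(F(t,x),F(t,y))^p,\ \Hausd(G(t,x),G(t,y))^p\ \le\ L(t,|x-y|^p),
\end{equation}
where $p>2$ and $L$ is a uniqueness function of Kamke type. They needed deterministic multifunctions with convex compact values. Their solutions are weak, except in the single valued and in the finite dimensional cases. This is the closest earlier result that we know of. The recent paper \cite{ABC} avoids moduli of continuity by using weak topologies, but it requires a linear drift and a diffusion with convex graph. For weak solutions in finite dimension we refer to \cite{Kis13,Lev}, and for equations with a compact semigroup to \cite{GG}.

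We prove three results. First, \eqref{SDI} has a \emph{strong} solution under a condition which contains both \eqref{JKR} and \eqref{WY}, for random multifunctions with arbitrary nonempty closed values (Theorem \ref{main}). Second, in infinite dimension, \eqref{WY} is necessary for a general existence theorem, even for weak solutions of single valued equations with $A=0$ (Theorem \ref{optimal}). Thus, for moduli which behave near $0$ like
$$\rho(r)=r\log^a(1/r),\qquad\sigma(r)=r\log^b(1/r)\qquad(a,b\ge0),$$
existence is guaranteed exactly when $a\le1$ and $b\le1/2$, whereas \eqref{JKR} reaches at most $a,b\le1/p<1/2$. Third, \eqref{SDI} has a weak solution when $F$ and $G$ are continuous, of linear growth, and satisfy a condition of type \eqref{condensing}, again without convexity (Theorem \ref{weak}).

The obstacle to the first result is that, without a Lipschitz bound, there is no reason for the increments of the usual successive approximations to be summable. We show instead that an approximate solution is close to approximate solutions of \emph{arbitrarily small} defect. The defects can then be made to decrease as fast as summability requires. This is a stochastic form of the Filippov--Pli\'s lemma \cite{Pli,DoFa}, and we prove it with a delay scheme of Tonelli type, as used in \cite{JKR}. The counterexample works with the tails of a sequence, in the spirit of \cite{Die,Yor}, and with the familiar device of a noise tangent to spheres. The third result combines Filippov's nested choice of velocities \cite{Fil} with the solution-measures of \cite{JM,JKR}.

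We do not claim novelty for the deterministic cases of these theorems, nor for the finite dimensional case of Theorem \ref{weak}.

\section{Formulation of the problem, statement of the results}

\subsection*{Notations}
We fix $T>0$, $p>2$, and a stochastic basis $(\Omega,\cF,(\cF_t)_{t\in[0,T]},\PP)$ with the usual conditions. The spaces $\HH$ and $\UU$ are real separable Hilbert spaces, and $W$ is an $(\cF_t)$-Wiener process on $\UU$ with bounded covariance operator, for instance a cylindrical one. Let $\LL$ be the space of Hilbert--Schmidt operators from $\UU$ to $\HH$. We write $|\cdot|$ for the norms of $\HH$ and $\LL$, and we give $\VV=\HH\times\LL$ the norm $|(f,g)|=|f|+|g|$. The variable $\omega$ is usually omitted, and ``a.e.''\ refers to $\PP\otimes dt$. The letter $C$ stands for constants which depend only on the data.

\subsection*{Spaces of processes}
For a random variable $Y$ and a process $h$ we set
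$$\|Y\|_q=(\E|Y|^q)^{1/q},\qquad\|h\|_{q,T}=\Bigl(\E\int_0^T|h(t)|^q\,dt\Bigr)^{1/q}.$$
The Banach space of predictable $\VV$-valued processes $h$ with $\|h\|_{p,T}<\infty$ is denoted by $\cL^p$.

\subsection*{Closed sets and measures of noncompactness}
The Hausdorff distance of two nonempty closed sets is $\Hausd(B,B')=\sup_z|d(z,B)-d(z,B')|$. For a bounded set $B$, let $\chi(B)$ be the infimum of those $r$ for which finitely many balls of radius $r$ cover $B$.

Fix an orthonormal basis of $\HH$. Let $P_N$ be the projection on the span of its first $N$ vectors, and $Q_N={\rm Id}-P_N$. Define $P'_N,Q'_N$ likewise from an orthonormal basis of $\LL$. Since $Q_N\to0$ uniformly on finite sets and $P_N(B)$ is relatively compact, we have
\begin{equation}\label{chi}
\chi(B)=\lim_{N\to\infty}\sup_{x\in B}|Q_Nx|,
\end{equation}
and similarly in $\LL$.

\subsection*{Young measures}
Let $\Omega'=\prod_{j\ge1}E_j$ be a product of finite sets, with its Borel $\sigma$-algebra $\cF'$, and let $(\zeta_k)$ be a sequence of random elements of $\Omega'$. There is a probability $\mu$ on $\cF\otimes\cF'$, with first marginal $\PP$, such that along a subsequence
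\begin{equation}\label{young}
\E J(\cdot,\zeta_k)\longrightarrow\int J\,d\mu
\end{equation}
whenever $J(\omega,z)$ depends on finitely many coordinates of $z$ and is integrable in $\omega$ for each $z$. Indeed, we can extract a subsequence along which $\un_{\{\zeta_k\in B\}}$ converges weakly in $L^2(\PP)$ for each of the countably many cylinders $B$. For almost every $\omega$, the limits form a consistent family and define a probability $\mu_\omega$ on $\Omega'$. We take $\mu=\PP(d\omega)\mu_\omega(dz)$.

\subsection*{Moduli}
A \emph{modulus} is a Borel function $\rho:[0,T]\times[0,\infty[\,\to[0,\infty[$ such that $\rho(\cdot,1)\in L^p(0,T)$ and each $\rho(t,\cdot)$ is continuous, nondecreasing, concave and null at $0$. For two moduli $\rho,\sigma$ and a bounded Borel function $u\ge0$, we set
$$\Gamma u(t)=\int_0^t\rho(s,u(s))\,ds+\Bigl(\int_0^t\sigma(s,u(s))^2\,ds\Bigr)^{1/2}.$$
The pair $(\rho,\sigma)$ is \emph{admissible} if, for every $K>0$, the inequality $u\le K\,\Gamma u$ on $[0,T]$ implies $u=0$.

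\subsection*{Hypotheses}
The following three hypotheses are in force throughout.
\begin{list}{}{\leftmargin4.2em\labelwidth3.7em}
\item[(HS)] $A$ generates a $C_0$-semigroup $(S(t))_{t\ge0}$ on $\HH$.
\item[(HI)] $\xi\in L^p(\Omega,\cF_0,\PP;\HH)$.
\item[(HFG)] $F$ and $G$ are defined on $\Omega\times[0,T]\times\HH$, and their values are nonempty closed subsets of $\HH$ and $\LL$ respectively. They are continuous in $x$ for the Hausdorff distance. For fixed $x,z,z'$, the processes $d(z,F(\cdot,x))$ and $d(z',G(\cdot,x))$ are predictable.
\end{list}
We write $R=F\times G$ and
$$\Delta(t,x,y)=\Hausd(F(t,x),F(t,y))+\Hausd(G(t,x),G(t,y)).$$
Each existence theorem uses one more hypothesis.
\begin{list}{}{\leftmargin4.2em\labelwidth3.7em}
\item[(HM)] $\|d(0,R(\cdot,0))\|_{p,T}<\infty$, and there is an admissible pair $(\rho,\sigma)$ such that, for all $\omega,t,x,y$,
\begin{align*}
\Hausd(F(t,x),F(t,y))&\le\rho(t,|x-y|),\\
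\Hausd(G(t,x),G(t,y))&\le\sigma(t,|x-y|).
\end{align*}
\item[(HK)] We have $|v|\le C(1+|x|)$ for all $\omega,t,x$ and $v\in R(t,x)$. Moreover, either $S(t)$ is compact for all $t>0$, or there is an admissible pair $(\rho,\sigma)$ such that, for all $\omega,t$ and all bounded $B\subset\HH$,
$$\chi(F(t,B))\le\rho(t,\chi(B)),\qquad\chi(G(t,B))\le\sigma(t,\chi(B)).$$
Here $F(t,B)=\bigcup_{x\in B}F(t,x)$.
\end{list}

\subsection*{Weak and strong mild solutions}
For $h=(f,g)\in\cL^p$, let
$$\cI(h)(t)=\int_0^tS(t-s)f(s)\,ds+\int_0^tS(t-s)g(s)\,dW(s)$$
and $\Phi(h)(t)=S(t)\xi+\cI(h)(t)$. By the maximal inequality for stochastic convolutions \cite[Chapter 7]{DZ}, $\cI(h)$ has a continuous version, which we always use, and
\begin{equation}\label{max}
\E\sup_{t\le T}|\cI(h)(t)|^p\le C\|h\|_{p,T}^p .
\end{equation}
A \emph{strong mild solution} of \eqref{SDI} is a process $X=\Phi(h)$ with $h\in\cL^p$ and $h(t)\in R(t,X(t))$ a.e. Equivalently, the \emph{defect}
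$$D(h)=\bigl\|d\bigl(h,R(\cdot,\Phi(h))\bigr)\bigr\|_{p,T}$$
is zero. A \emph{weak mild solution} is a strong mild solution on the usual augmentation of a basis $(\Omega\times\Omega',\cF\otimes\cF',(\cF_t\otimes\cF'_t),\mu)$, where $\mu$ has first marginal $\PP$ and $W$ remains a Wiener process. Up to the augmentation, this is the notion used in \cite{JKR}.

\subsection*{Main result and complements}

\begin{theo}\label{main}\titre{Main result}
Under {\rm(HM)}, Problem \eqref{SDI} has a strong mild solution. Moreover, there is a function $\theta:\,]0,\infty[\,\to\,]0,\infty[$ with $\theta(0+)=0$ and the following property. If $h\in\cL^p$ and $D(h)\le\eps$, then there is $\bar h\in\cL^p$ with
$$D(\bar h)=0,\qquad\|\bar h-h\|_{p,T}\le2\theta(\eps).$$
The function $\theta$ depends only on $T,p,S,\rho,\sigma$ and the covariance of $W$.
\end{theo}

\begin{cor}\label{corJKR}\titre{Strong existence under Condition \eqref{JKR}}
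Let $L:[0,T]\times[0,\infty]\to[0,\infty]$ be continuous and nondecreasing in the second variable, with $L(\cdot,0)=0$. Assume that, for every $K>0$, the only bounded Borel function $z\ge0$ satisfying $z(t)\le K\int_0^tL(s,z(s))\,ds$ on $[0,T]$ is $z=0$. If \eqref{JKR} holds and $\|d(0,R(\cdot,0))\|_{p,T}<\infty$, then {\rm(HM)} holds. Hence \eqref{SDI} has a strong mild solution.
\end{cor}

These assumptions follow from those of the main theorem of \cite{JKR}. In the arXiv version of that paper $L(t,\cdot)$ is said to be convex, while Jensen's inequality is applied as for a concave function. We use neither property, so both readings are covered.

\begin{theo}\label{optimal}\titre{The optimal condition}
Let $\rho$ and $\sigma$ be moduli which do not depend on $t$.

{\rm(a)} If \eqref{WY} holds (with $1/0=\infty$), then $(\rho,\sigma)$ is admissible.

{\rm(b)} If \eqref{WY} fails and $\dim\HH=\infty$, there are bounded maps $f,g:\HH\to\HH$ with
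$$|f(x)-f(y)|\le\rho(|x-y|),\qquad|g(x)-g(y)|\le\sigma(|x-y|),$$
such that, for all $\xi$ in a dense subset of $\HH$, the equation
$$dX_t=f(X_t)\,dt+g(X_t)\,dW_t,\qquad X_0=\xi,$$
driven by a real Brownian motion, has no solution on any stochastic basis. It does not even have one up to a stopping time $\tau\le T$ with $\PP(\tau>0)>0$.
\end{theo}

\begin{theo}\label{weak}\titre{Weak existence under a compactness condition}
Under {\rm(HK)}, Problem \eqref{SDI} has a weak mild solution.
\end{theo}

If $F$ and $G$ have compact values and linear growth, then (HM) implies (HK), as one sees by covering $B$ with finitely many balls. Hypothesis (HK) is preserved when we add to such $F$ and $G$ continuous maps of linear growth which send bounded sets to relatively compact sets, whatever their moduli of continuity.

\section{Preliminary results}

\subsection*{Integral inequalities}
Let $q\in\{2,p\}$. Burkholder's inequality for the martingale $r\mapsto\int_0^rS(t-s)g(s)\,dW(s)$, $r\le t$, and Minkowski's inequality give
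\begin{equation}\label{conv}
\|\cI(f,g)(t)\|_q\le C\int_0^t\|f(s)\|_q\,ds+C\Bigl(\int_0^t\|g(s)\|_q^2\,ds\Bigr)^{1/2}.
\end{equation}
Every modulus satisfies $\rho(t,r)\le(1+r/a)\rho(t,a)$ for $a>0$. Taking $a=\|Y\|_q$, we get, for any random variable $Y\ge0$ in $L^q$,
\begin{equation}\label{jensen}
\|\rho(t,Y)\|_q\le2\rho(t,\|Y\|_q).
\end{equation}

\begin{lem}\label{stab}\titre{Stability of the zero solution}
Let $(\rho,\sigma)$ be admissible and $K>0$. Let $\gamma_K(\eps)$ be the supremum of $\sup_tu(t)$ over all bounded Borel functions $u\ge0$ such that $u\le\eps+K\Gamma u$. Then $\gamma_K(\eps)<\infty$, and $\gamma_K(\eps)\to0$ as $\eps\to0$.
\end{lem}
\preuve{Proof}
The function $k=4(T\rho(\cdot,1)^2+\sigma(\cdot,1)^2)$ is integrable, and any such $u$ satisfies
$$u(t)^2\le2\eps^2+2K^2\int_0^tk(s)(1+u(s)^2)\,ds.$$
Gronwall's lemma shows that $\gamma_K(\eps)$ is finite.

Let $u_n\le\eps_n+K\Gamma u_n$ with $\eps_n\to0$. The $u_n$ are uniformly bounded. By Fatou's lemma and the monotonicity and continuity of the moduli, $u=\limsup u_n$ satisfies $u\le K\Gamma u$. Hence $u_n\to0$ pointwise. By dominated convergence, $\sup_tu_n(t)\le\eps_n+K\Gamma u_n(T)\to0$.
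\fin

\subsection*{Selections and approximate solutions}

\begin{lem}\label{select}\titre{Almost nearest selections}
Let $Y$ and $(f,g)$ be predictable processes with values in $\HH$ and $\VV$. There is a predictable selection $(f',g')$ of $R(\cdot,Y)$ such that
$$|f'-f|\le2d(f,F(\cdot,Y)),\qquad|g'-g|\le2d(g,G(\cdot,Y)).$$
\end{lem}
\preuve{Proof}
The function $d(z,F(\omega,t,x))$ is predictable in $(\omega,t)$ and continuous in $(x,z)$, hence jointly measurable. By Castaing's representation theorem \cite[Theorem III.9]{CV}, there are predictable processes $f_m$ such that, at every $(\omega,t)$, the set $F(t,Y(t))$ is the closure of $\{f_m(t):m\ge1\}$. Where $d(f,F(\cdot,Y))=0$, take $f'=f$. Elsewhere, take the first $f_m$ which satisfies the required inequality. The construction of $g'$ is the same.
\fin

Assume (HM) for the rest of this subsection, and set
$$\lambda(r)=\|\rho(\cdot,r)+\sigma(\cdot,r)\|_{L^p(0,T)}.$$
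This function is finite and nondecreasing, and $\lambda(0+)=0$ by dominated convergence. By \eqref{jensen}, for predictable processes $X$ and $Y$,
\begin{equation}\label{Delta}
\|\Delta(\cdot,X,Y)\|_{p,T}\le2\lambda\Bigl(\sup_t\|X(t)-Y(t)\|_p\Bigr).
\end{equation}
It follows that $D$ is finite on $\cL^p$, and that it is continuous:
\begin{equation}\label{Dcont}
|D(h)-D(h')|\le\|h-h'\|_{p,T}+2\lambda(C\|h-h'\|_{p,T}).
\end{equation}

For $\delta>0$, we define the delayed operator
$$\Phi_\delta(h)(t)=S(t\wedge\delta)\,\Phi(h)((t-\delta)^+)=S(t)\xi+\cI(h\un_{[0,t-\delta]})(t).$$
The process $\Phi_\delta(h)$ is continuous and adapted, and its restriction to $[0,a+\delta]$ depends only on the restriction of $h$ to $[0,a]$. By \eqref{conv} and H\"older's inequality,
\begin{equation}\label{delay}
\sup_t\|\Phi(h)(t)-\Phi_\delta(h)(t)\|_p\le C\delta^{1/2-1/p}\|h\|_{p,T}.
\end{equation}

\begin{lem}\label{improve}\titre{Reduction of the defect}
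Assume {\rm(HM)}. There is a positive function $\theta$ with $\theta(0+)=0$ such that, if $h\in\cL^p$, $D(h)\le\eps$ and $\eta>0$, then some $h'\in\cL^p$ satisfies
$$D(h')\le\eta,\qquad\|h'-h\|_{p,T}\le\theta(\eps).$$
\end{lem}
The point of this lemma is that $\theta(\eps)$ does not depend on $\eta$.
\preuve{Proof}
Write $h=(f,g)$, $X=\Phi(h)$ and $e=d(h,R(\cdot,X))$, so that $\|e\|_{p,T}\le\eps$.

\medskip
\emph{First step: a delayed solution which follows $h$.}
For $\delta>0$, we construct $h^\delta=(f^\delta,g^\delta)\in\cL^p$ such that, with $Y=\Phi_\delta(h^\delta)$,
\begin{equation}\label{follow}
h^\delta\in R(\cdot,Y),\quad|f^\delta-f|\le2d(f,F(\cdot,Y)),\quad|g^\delta-g|\le2d(g,G(\cdot,Y)).
\end{equation}
On $[0,\delta]$ we have $Y(t)=S(t)\xi$, and Lemma \ref{select} provides $h^\delta$ there. Once $h^\delta$ is known and $p$-integrable on $[0,k\delta]$, the process $Y$ is determined on $[0,(k+1)\delta]$, and Lemma \ref{select} extends $h^\delta$ to this interval. The extension is $p$-integrable, by \eqref{Delta} and the inequality
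\begin{equation}\label{hdelta}
|h^\delta-h|\le2e+2\Delta(\cdot,X,Y).
\end{equation}

\emph{Second step: the distance to $h$.}
The function $u(t)=\|Y(t)-X(t)\|_p$ is continuous. By \eqref{follow}, (HM) and \eqref{jensen},
\begin{align*}
\|f^\delta(t)-f(t)\|_p&\le2\|e(t)\|_p+4\rho(t,u(t)),\\
\|g^\delta(t)-g(t)\|_p&\le2\|e(t)\|_p+4\sigma(t,u(t)).
\end{align*}
Write $Y-X=(\Phi_\delta(h^\delta)-\Phi_\delta(h))+(\Phi_\delta(h)-\Phi(h))$. We apply \eqref{conv} to the first term and \eqref{delay} to the second. This gives a constant $K$, depending only on $T,p,S$ and the covariance of $W$, such that
$$u(t)\le\tfrac12K\eps+K\Gamma u(t)+C\delta^{1/2-1/p}\|h\|_{p,T}.$$
For all small $\delta$ we thus have $u\le K\eps+K\Gamma u$, hence $u\le\gamma_K(K\eps)$. By \eqref{hdelta} and \eqref{Delta},
$$\|h^\delta-h\|_{p,T}\le\theta(\eps):=2\eps+4\lambda(\gamma_K(K\eps)).$$
Lemma \ref{stab} shows that $\theta$ is finite and that $\theta(0+)=0$.

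\medskip
\emph{Third step: the new defect.}
Since $h^\delta\in R(\cdot,\Phi_\delta(h^\delta))$, we obtain from \eqref{Delta} and \eqref{delay}, for small $\delta$,
$$D(h^\delta)\le2\lambda\bigl(C\delta^{1/2-1/p}(\|h\|_{p,T}+\theta(\eps))\bigr).$$
This tends to $0$ with $\delta$, so we can take $h'=h^\delta$.
\fin

\subsection*{Tightness results}
This subsection serves only for Theorem \ref{weak}. For $x\in\HH$, define $\pi_n(x)$ by replacing each of the first $n$ coordinates $a$ of $x$ by ${\rm sign}(a)\min(n,2^{-n}\lfloor2^n|a|\rfloor)$, and the other coordinates by $0$. The map $\pi_n$ has finite range, $|\pi_n(x)|\le|x|$, and $|Q_N\pi_n(x)|\le|Q_Nx|$ for all $N$. Furthermore,
\begin{equation}\label{quant}
|x-\pi_n(x)|\le\sqrt N\,2^{-n}+|x|\un_{\{|x|>n\}}+|Q_Nx|\qquad(n\ge N).
\end{equation}
The \emph{$n$-th grid} consists of the intervals $]t_i,t_{i+1}]$, where $t_i=i2^{-n}T$, with $0$ added to the first interval. For a continuous adapted process $X$, let $X^{[n]}$ be the predictable process equal to $\pi_n(X(t_i))$ on the interval with left endpoint $t_i$.

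Let $\cX$ be the set of all processes $X=\Phi(h)$, $h\in\cL^p$, such that $h\in R(\cdot,X^{[n]})$ a.e.\ for some $n$.

\begin{lem}\label{tight}\titre{Uniform discretization}
Under {\rm(HK)}, we have $\sup_{X\in\cX}\sup_t\|X(t)\|_p<\infty$ and
\begin{equation}\label{unif}
\lim_{n\to\infty}\sup_{X\in\cX}\Bigl(\|X-X^{[n]}\|_{2,T}+\|\Delta(\cdot,X,X^{[n]})\|_{2,T}\Bigr)=0.
\end{equation}
\end{lem}
\preuve{Proof}
\emph{First step: boundedness.}
Let $X=\Phi(h)\in\cX$ and $m(t)=\sup_{s\le t}\|X(s)\|_p$, which is finite by \eqref{max}. For almost every $s$ we have $\|h(s)\|_p\le C(1+m(s))$. Hence \eqref{conv} gives $m(t)^2\le C+C\int_0^tm(s)^2ds$. By Gronwall's lemma, $m(T)\le C$ and $\|h(s)\|_p\le C$, uniformly over $\cX$.

\medskip
\emph{Second step: the tails are uniformly small.}
Set
$$\psi_N(t)=\sup_{X\in\cX}\sup_{s\le t}\|Q_NX(s)\|_2,\qquad\psi=\lim_N\psi_N .$$
These functions are bounded and nondecreasing in $t$, and $\psi_N$ decreases to $\psi$. We claim that $\psi=0$. Note first that $\sup_t\|Q_NS(t)\xi\|_2\to0$, by dominated convergence and the compactness of the orbits $\{S(t)\xi(\omega):t\le T\}$.

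If $S(r)$ is compact for $r>0$, then the operator norm $\|Q_NS(r)\|$ tends to $0$ boundedly. The claim follows from
$$\|Q_N\cI(h)(t)\|_2\le C\Bigl(\int_0^T\|Q_NS(r)\|^2dr\Bigr)^{1/2}.$$

Assume now the second alternative in (HK), and write $h=(f,g)$. Fix $M$. The vectors $S(r)P_Ma$ and the operators $S(r)P'_Mb$, for $r\le T$ and $|a|,|b|\le1$, form compact subsets of $\HH$ and $\LL$. Composition with $Q_N$ tends to $0$ uniformly on these sets. Therefore $\|Q_N\Phi(P_Mf,P'_Mg)(t)\|_2\to0$ as $N\to\infty$, uniformly in $t$ and over $\cX$. Consequently, for every $M$,
\begin{equation}\label{psiM}
\psi(t)\le\sup_{X\in\cX}\sup_{s\le t}\|\cI(Q_Mf,Q'_Mg)(s)\|_2 .
\end{equation}

Fix $N$, $\eps>0$ and $\ell\ge1$, and define
$$\kappa_M(\omega,t)=\sup\bigl\{\bigl(|Q_Mz|-\rho(t,|Q_Nx|+\eps)\bigr)^+:\ |x|\le\ell,\ z\in F(\omega,t,x)\bigr\}.$$
These processes are uniformly bounded. They are predictable, by Castaing's representation and because $x$ can be restricted to a countable dense set. Consider the finitely many sets
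$$B_j=\{x:|x|\le\ell,\ |Q_Nx|\le j\eps\},\qquad1\le j\le\lceil\ell/\eps\rceil .$$
We have $\chi(B_j)\le j\eps$, and each $x$ with $|x|\le\ell$ belongs to some $B_j$ with $j\eps\le|Q_Nx|+\eps$. So (HK) and \eqref{chi} give
$$\kappa_M(\omega,t)\le\max_j\Bigl(\sup_{z\in F(\omega,t,B_j)}|Q_Mz|-\rho(t,j\eps)\Bigr)^+\longrightarrow0\qquad(M\to\infty).$$
Hence $\|\kappa_M\|_{2,T}\to0$.

Let $X=\Phi(h)\in\cX$ with $h\in R(\cdot,Z)$ and $Z=X^{[n]}$. Then, a.e.,
$$|Q_Mf(s)|\le\rho(s,|Q_NZ(s)|+\eps)+\kappa_M(s)+C(1+|Z(s)|)\un_{\{|Z(s)|>\ell\}}.$$
We have $\|Q_NZ(s)\|_2\le\psi_N(s)$ and $\|Z(s)\|_p\le C$. Thus, by \eqref{jensen},
$$\|Q_Mf(s)\|_2\le2\rho(s,\psi_N(s)+\eps)+\|\kappa_M(s)\|_2+C\ell^{1-p/2}.$$
The same argument bounds $\|Q'_Mg(s)\|_2$, with $\sigma$ in place of $\rho$. We insert these bounds in \eqref{psiM} by means of \eqref{conv}, and we let successively $M\to\infty$, $\ell\to\infty$, $\eps\to0$ and $N\to\infty$. The result is $\psi\le C\,\Gamma\psi$. By admissibility, $\psi=0$.

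\medskip
\emph{Third step: proof of \eqref{unif}.}
For $s\le t$ we have $X(t)-X(s)=(S(t-s)-{\rm Id})X(s)+\cI(h\un_{]s,t]})(t)$. Hence, for every $N$,
$$\|X(t)-X(s)\|_2\le C\|(S(t-s)-{\rm Id})P_N\|+C\psi_N(T)+C(t-s)^{1/2}.$$
Together with \eqref{quant} and the first two steps, this shows that
$$\delta_n:=\sup_{X\in\cX}\sup_t\|X(t)-X^{[n]}(t)\|_2\longrightarrow0.$$

Let $\eps>0$. By Chebyshev's inequality, we can choose $\ell$ and $N_1<N_2<\dots$ so that the compact set
$$\mathcal K=\{x:|x|\le\ell,\ |Q_{N_j}x|\le1/j\text{ for all }j\}$$
satisfies $\PP(X(t)\notin\mathcal K)\le\eps$ for all $t$ and all $X\in\cX$. For $0<\delta\le1$, let
$$w_\delta(\omega,t)=\sup\{\Delta(\omega,t,x,y):x\in\mathcal K,\ |x-y|<\delta\}.$$
These processes are predictable and uniformly bounded. They tend to $0$ pointwise as $\delta\to0$, because $F$ and $G$ are continuous in $x$ and $\mathcal K$ is compact. On the event where $X(t)\notin\mathcal K$ or $|X(t)-X^{[n]}(t)|\ge\delta$, we use the growth condition and H\"older's inequality. This yields
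$$\|\Delta(\cdot,X,X^{[n]})\|_{2,T}\le\|w_\delta\|_{2,T}+C(\eps+\delta_n^2/\delta^2)^{1/2-1/p}.$$
It remains to let $n\to\infty$, then $\delta\to0$, then $\eps\to0$.
\fin

\subsection*{Truncation of tails}
The last lemma serves for the counterexample. Regard $\ell^2(\mathbb C)$ as a real Hilbert space. Set $r_n(x)=(\sum_{k\ge n}|x_k|^2)^{1/2}$ and $\phi(r)=\min(1,(2-r)^+)$. For $\delta>0$, define
$$\Theta_\delta(x)=\bigl(\phi(r_n(x)/\delta)\,x_n\bigr)_{n\ge1}.$$

\begin{lem}\label{tails}\titre{A Lipschitz truncation}
For all $x,y\in\ell^2(\mathbb C)$, we have $|\Theta_\delta(x)|\le2\delta$ and $|\Theta_\delta(x)-\Theta_\delta(y)|\le4\min(|x-y|,\delta)$.
\end{lem}
\preuve{Proof}
For $c>0$, the indices $n$ with $r_n(x)<c$ form a final segment of the integers, and the corresponding part of $x$ has norm less than $c$. Taking $c=2\delta$ gives the first inequality, and also the second one when $|x-y|\ge\delta$.

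Let $d=|x-y|<\delta$. The $n$-th coordinate of $\Theta_\delta(x)-\Theta_\delta(y)$ is
$$\phi(r_n(y)/\delta)(x_n-y_n)+\bigl(\phi(r_n(x)/\delta)-\phi(r_n(y)/\delta)\bigr)x_n .$$
The first terms form a vector of norm at most $d$. Since $|r_n(x)-r_n(y)|\le d$, the coefficient of $x_n$ in the second term is at most $d/\delta$ in absolute value, and it vanishes unless $r_n(x)<3\delta$. So the second terms form a vector of norm at most $3d$.
\fin

\section{Proof of the main results}

\preuve{Proof of Theorem \ref{main}}
Let $\theta$ be given by Lemma \ref{improve}, and let $D(h)\le\eps$. Put $h_0=h$ and $\eps_0=\eps$. Since $\theta(0+)=0$, we can choose positive numbers $\eps_n\to0$ with $\sum_{n\ge1}\theta(\eps_n)\le\theta(\eps)$. Lemma \ref{improve} gives, by induction, processes $h_n\in\cL^p$ such that
$$D(h_n)\le\eps_n,\qquad\|h_{n+1}-h_n\|_{p,T}\le\theta(\eps_n).$$
The sequence $(h_n)$ converges in $\cL^p$ to some $\bar h$ with $\|\bar h-h\|_{p,T}\le2\theta(\eps)$. By \eqref{Dcont}, $D(\bar h)=0$. As the values of $R$ are closed, $\Phi(\bar h)$ is a strong mild solution. Since $D(0)<\infty$, the construction applies to $h=0$, which proves existence.
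\fin

\preuve{Proof of Corollary \ref{corJKR}}
Choose $a_0>0$ such that $L(t,a_0^p)\le1$ for all $t$, and set
$$\rho(t,r)=\sigma(t,r)=\inf_{0<a\le a_0}(1+r/a)\,L(t,a^p)^{1/p}.$$
This function is upper semicontinuous, concave and nondecreasing in $r$, and at most $1+r/a_0$. Taking $a=\min(r,a_0)$, we get
\begin{equation}\label{rhoL}
\rho(t,r)\le(2+m/a_0)\,L(t,r^p)^{1/p}\qquad(0<r\le m).
\end{equation}
In particular $\rho(t,0+)=\rho(t,0)=0$, so $\rho$ is a modulus.

Cut the segment $[x,y]$ into $\lceil|x-y|/a\rceil$ pieces of length at most $a$ and apply \eqref{JKR} to each piece. This gives the two inequalities of (HM).

Finally, let $u\le K\Gamma u$ and $m=\sup u$. By \eqref{rhoL} and H\"older's inequality, $u(t)^p\le K'\int_0^tL(s,u(s)^p)\,ds$ for some constant $K'$. Hence $u=0$, and the pair is admissible.
\fin

\preuve{Proof of Theorem \ref{optimal}}
(a) Let $u\le K\Gamma u$. Replacing $u$ by $K\Gamma u$, we may assume that $u$ is continuous. Set
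$$a(t)=\int_0^t\rho(u(s))\,ds,\qquad b(t)=\int_0^t\sigma(u(s))^2ds,\qquad v=K\sqrt{2(a^2+b)} .$$
Then $v$ is continuous and nondecreasing, $v(0)=0$ and $u\le v$. Where $v>0$, we have
$$vv'=K^2\bigl(2a\rho(u)+\sigma(u)^2\bigr)\le K'\bigl(v\rho(v)+\sigma(v)^2\bigr)$$
for some constant $K'$. If $v(T)>0$, integration from the last zero of $v$ gives
$$\int_0^{v(T)}\frac{r\,dr}{r\rho(r)+\sigma(r)^2}\le K'T,$$
which contradicts \eqref{WY}. Thus $u=0$.

\medskip
(b) We identify $\HH$ with the real Hilbert space $\ell^2(\mathbb C)$.

\medskip
\emph{First step: the coefficients.}
Set $a_{-1}=b_{-1}=0$ and, for $k\ge0$,
$$a_k=2^k\rho(2^{-k}),\qquad b_k=2^k\sigma(2^{-k}).$$
Since $\rho$ is concave and nondecreasing, $a_k\le a_{k+1}\le2a_k$ for $k\ge0$, and the same holds for $(b_k)$. On $[2^{-k},2^{-k+1}]$ we have $\rho(r)\le a_kr$ and $\sigma(r)\le b_kr$. The convergence of the integral in \eqref{WY} therefore implies
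\begin{equation}\label{series}
\sum_{k\ge1}\frac1{a_k+b_k^2}<\infty .
\end{equation}
With ${\rm i}$ the imaginary unit, define
$$f=\frac1{20}\sum_{k\ge0}(a_k-a_{k-1})\,\Theta_{4^{-k}},\qquad g=\frac{\rm i}{20}\sum_{k\ge0}(b_k-b_{k-1})\,\Theta_{4^{-k}} .$$
By Lemma \ref{tails} and the bounds $a_k\le2^ka_0$, $b_k\le2^kb_0$, both series converge uniformly and their sums are bounded.

Let $d=|x-y|$. If $4^{-m-1}<d\le4^{-m}$ with $m\ge0$, Lemma \ref{tails} gives
\begin{align*}
|f(x)-f(y)|&\le\frac15\sum_{k\ge0}(a_k-a_{k-1})\min(d,4^{-k})\\
&\le\frac15\Bigl(a_md+a_m\sum_{k>m}2^{k-m}4^{-k}\Bigr)=\frac{a_m}5(d+4^{-m})\le a_md\le\rho(d).
\end{align*}
The last inequality holds because $d\le2^{-m}$ and $\rho(r)/r$ is nonincreasing. If $d>1$, the first sum has the same value as for $d=1$, and the bound is $\rho(1)\le\rho(d)$. In the same way, $|g(x)-g(y)|\le\sigma(d)$.

In coordinates, we have
$$f(x)_n=\alpha(r_n(x))\,x_n,\qquad g(x)_n={\rm i}\,\beta(r_n(x))\,x_n,$$
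both being $0$ when $r_n(x)=0$. Here $\alpha(r)=\frac1{20}\sum_k(a_k-a_{k-1})\phi(4^kr)$ for $r>0$, and $\beta$ is defined likewise from $(b_k)$. The functions $\alpha$ and $\beta$ are nonnegative and nonincreasing, and
\begin{equation}\label{lower}
\alpha(r)\ge a_m/20,\qquad\beta(r)\ge b_m/20\qquad(0<r\le4^{-m}).
\end{equation}

\emph{Second step: nonexistence.}
Let $\xi$ have infinitely many nonzero coordinates; such vectors are dense. Suppose that a continuous adapted process $X$ solves the equation on $[0,\tau]$, and put $y_n(t)=r_n(X(t))$. We apply It\^o's formula to $y_n^2$. The martingale part vanishes, because ${\rm Re}(\bar x_k\,{\rm i}x_k)=0$ for each $k$. So, almost surely, every $y_n^2$ is absolutely continuous on $[0,\tau]$ and
$$(y_n^2)'=\sum_{k\ge n}\bigl(2\alpha(y_k)+\beta(y_k)^2\bigr)|X_k|^2\ge0 .$$
In particular $y_n\ge r_n(\xi)>0$. Since $y_k\le y_n$ for $k\ge n$, we get
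$$(\log y_n)'\ge\alpha(y_n)+\tfrac12\beta(y_n)^2 .$$
By \eqref{lower}, the right hand side is at least $(a_k+b_k^2)/800$ while $y_n\le4^{-k}$. The time spent by $y_n$ in $]4^{-k-1},4^{-k}]$ is thus at most $800\log4/(a_k+b_k^2)$. Hence the time spent in $]0,4^{-m}]$ is at most
$$t_m=800\log4\,\sum_{k\ge m}\frac1{a_k+b_k^2}.$$
This bound does not depend on $n$, and $t_m\to0$ by \eqref{series}. At almost every $\omega$ with $\tau(\omega)>0$, choose $m$ with $t_m<\tau(\omega)$. As $y_n$ is nondecreasing, $r_n(X(\tau))>4^{-m}$ for all $n$. This is impossible for an element of $\ell^2(\mathbb C)$. Thus $\tau=0$ almost surely.
\fin

\preuve{Proof of Theorem \ref{weak}}
\emph{First step: nested selections and approximating solutions.}
By Lemma \ref{tight}, there are integers $n_1<n_2<\dots$ such that
\begin{equation}\label{nj}
\|X-X^{[n_j]}\|_{2,T}+\|\Delta(\cdot,X,X^{[n_j]})\|_{2,T}\le2^{-j}\qquad(X\in\cX).
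\end{equation}
Let $V_j$ be the finite set $\pi_{n_j}(\HH)$. Using Lemma \ref{select} and induction on $j$, we choose for each $(x_1,\dots,x_j)\in V_1\times\dots\times V_j$ a predictable selection $v_{x_1\dots x_j}$ of $R(\cdot,x_j)$, in such a way that
$$|v_{x_1\dots x_{j+1}}-v_{x_1\dots x_j}|\le2\Delta(\cdot,x_j,x_{j+1}).$$
Let $E_j$ be the finite set of functions from $[0,T]$ to $V_j$ which are constant on each interval of the $n_j$-th grid, and let $\Omega'=\prod_jE_j$. For $z=(z_j)\in\Omega'$, set
$$v_j[z](t)=v_{z_1(t)\dots z_j(t)}(t)\in R(t,z_j(t)).$$
For each $j$, these processes are bounded uniformly in $z$.

For a continuous adapted process $X$, let $\zeta(X)=(X^{[n_j]})_{j\ge1}$, a random element of $\Omega'$. On an interval $]t_i,t_{i+1}]$ of the $n_k$-th grid, $v_k[\zeta(X)]$ involves only the restriction of $X$ to $[0,t_i]$. So the equation
$$X_k=\Phi(v_k[\zeta(X_k)])$$
defines a process $X_k$, interval by interval, and $X_k\in\cX$. Write $\zeta_k=\zeta(X_k)$. By \eqref{nj} and the triangle inequality for $\Delta$, for all $j$ and $k$,
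\begin{equation}\label{incr}
\|v_{j+1}[\zeta_k]-v_j[\zeta_k]\|_{2,T}\le3\cdot2^{-j}.
\end{equation}
For $k\ge j$, it follows from \eqref{conv} that $\|\Phi(v_j[\zeta_k])-X_k\|_{2,T}\le C2^{-j}$. Using \eqref{nj} once more, we get
\begin{equation}\label{close}
\|\Phi(v_j[\zeta_k])-X_k^{[n_j]}\|_{2,T}\le C2^{-j}\qquad(k\ge j).
\end{equation}

\emph{Second step: the extended basis.}
Let $\mu$ satisfy \eqref{young} along a subsequence of $(\zeta_k)$. From now on, $z=(z_j)$ denotes the second coordinate on $\Omega\times\Omega'$. Let $\cF'_t$ be generated by the values of all the $z_j$ on those intervals of their grids whose left endpoint is at most $t$. Each $z_j$ is predictable for $(\cF_t\otimes\cF'_t)$.

Let $B\in\cF_t$, let $B'$ be a cylinder determined by finitely many of the generators of $\cF'_t$, and let $Y$ be a bounded measurable function of the increments of $W$ after $t$. Since $\{\zeta_k\in B'\}\in\cF_t$, we have
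$$\E[Y\un_B\un_{B'}(\zeta_k)]=\E[Y]\,\E[\un_B\un_{B'}(\zeta_k)].$$
In the limit, $\int Y\un_{B\times B'}\,d\mu=\E[Y]\,\mu(B\times B')$. Hence $W$ is a Wiener process for $(\cF_t\otimes\cF'_t)$ under $\mu$. By continuity of its scalar components, it is also one for the usual augmentation.

\medskip
\emph{Third step: passage to the limit.}
On the extended basis, put $h_j=v_j[z]$. By \eqref{young} and \eqref{incr}, $\|h_{j+1}-h_j\|_{2,T}\le3\cdot2^{-j}$. So $h_j$ converges a.e., and for the norm $\|\cdot\|_{2,T}$, to a predictable process $h$. By \eqref{young} and Lemma \ref{tight}, $\|z_j\|_{p,T}\le C$. The growth condition and Fatou's lemma then give $h\in\cL^p$. Let $X=\Phi(h)$. By \eqref{conv}, $\|\Phi(h_j)-X\|_{2,T}\le C2^{-j}$.

We now compare $\Phi(h_j)$ with $z_j$. For a fixed $e\in\Omega'$, let $Y_j(\omega,e)$ be the trajectory of $\Phi(v_j[e])$, computed on the original basis. It depends only on $e_1,\dots,e_j$, and
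$$Y_j(\cdot,e)(t)=S(t)\xi+\sum_{I}\ \sum_{x_1,\dots,x_j}\un_{\{(e_1,\dots,e_j)=(x_1,\dots,x_j)\text{ on }I\}}\ \cI(v_{x_1\dots x_j}\un_I)(t),$$
where $I$ runs over the $n_j$-th grid. If $e$ is replaced by $\zeta_k$ or by $z$, each indicator in this finite sum becomes measurable at the left endpoint of $I$, so it can be moved inside the integrals. Moreover, the integrals $\cI(v_{x_1\dots x_j}\un_I)$ are the same on both bases. Therefore, almost surely,
$$\Phi(v_j[\zeta_k])=Y_j(\cdot,\zeta_k),\qquad\Phi(h_j)=Y_j(\cdot,z).$$
Applying \eqref{young} to $J(\omega,e)=\int_0^T|Y_j(\omega,e)(t)-e_j(t)|^2dt$, we deduce from \eqref{close} that $\|\Phi(h_j)-z_j\|_{2,T}\le C2^{-j}$.

Thus $\|z_j-X\|_{2,T}\le C2^{-j}$, and $z_j\to X$ a.e. Since $h_j\in R(\cdot,z_j)$,
$$d(h,R(\cdot,X))\le|h-h_j|+\Delta(\cdot,z_j,X)\longrightarrow0\quad\text{a.e.}$$
Hence $h\in R(\cdot,X)$ a.e., and $X$ is a weak mild solution.
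\fin

\begin{rem}\rm
The maps $f$ and $g$ of Theorem \ref{optimal}(b) satisfy $\chi(f(B))\le\rho(\chi(B))$ and $\chi(g(B))\le\sigma(\chi(B))$. So \eqref{WY} is also the optimal condition in Theorem \ref{weak}. In that theorem, ``weak'' cannot be replaced by ``strong'': Barlow \cite{Bar} constructed scalar equations with continuous coefficients and no strong solution.
\end{rem}

\end{document}
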